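\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\O{{\mathcal{O}}}
\def\V{{\mathcal{V}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\m{{\mathfrak{m}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Abundance for varieties covered by $K$-trivial curves]{Abundance for non-uniruled varieties covered by $K$-trivial curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a non-uniruled pair in characteristic $p$ which is covered by $(K_X+B)$-trivial curves. We deduce abundance for $K_X+B$ from resolution and abundance in lower dimensions. For $p>3$ this gives $\kappa=\kappa_\sigma$ for such 4-folds, and for all smooth non-uniruled 4-folds with non-trivial Albanese maps.
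\end{abstract}

\maketitle

\section{Introduction}

Abundance is now known for 3-folds in characteristic $p>3$. Irregular 3-folds were treated in \cite{Zh19, DW19, Zh20}, and 3-folds covered by $K$-trivial curves in \cite{Wi21}. After \cite{XZ19, Xu23}, the last case was settled in the preprints \cite{OAI26a} and, for $p>42$, \cite{BWX26}. In higher dimension the results known to us concern special classes, such as varieties of maximal Albanese dimension \cite{HPZ19} and strongly $F$-regular $K$-trivial varieties \cite{EP23, FZ26}.

In characteristic zero, Ambro \cite{Am04, Am05} and Gongyo--Lehmann \cite{GL13} showed that a covering family of $K$-trivial curves reduces abundance to lower dimensions. Their tool is the canonical bundle formula, which is not available in characteristic $p$. We prove the same reduction for non-uniruled varieties in every positive characteristic.

Call a $\Q$-Cartier divisor $D$ \emph{abundant} if $\kappa(D)\geq 0$ and $\vol(mD+A)=O(m^{\kappa(D)})$ for an ample divisor $A$. This implies $\kappa(D)=\kappa_\sigma(D)$. For nef $D$ it means $\kappa(D)=\nu(D)$. The inductive hypothesis is the following.

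\medskip

$(H_r)$ \emph{Projective log resolutions exist in dimension $\leq r$ over perfect fields of characteristic $p$. If $V$ is a smooth projective non-uniruled variety of dimension $\leq r$ over an algebraically closed field of characteristic $p$, then $K_V+\Delta$ is abundant for every effective $\Q$-divisor $\Delta$.}

\begin{thm}\label{main}
Assume $(H_{n-1})$. Let $X$ be a normal $\Q$-factorial projective non-uniruled variety of dimension $n$ over an algebraically closed field of characteristic $p>0$. Let $B$ be an effective $\Q$-divisor such that $D=K_X+B$ is pseudo-effective. Then $D$ is abundant in each of the following cases.

(1) $X$ is covered by curves $C$ with $D\cdot C=0$, or more generally $X$ carries a $D$-trivial curve in the sense of Sec. \ref{sec-triv}.

(2) $\kappa(D)\geq 1$.

(3) $X$ has a separable dominant rational map to a non-uniruled variety $Y$ with $0<\dim Y<n$.

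(4) The Albanese map of $X$ is non-trivial, and either $X$ is smooth or this map is not generically finite.
\end{thm}

The divisor $D$ need not be nef and $(X,B)$ need not be lc. We use neither resolution nor the minimal model program in dimension $n$. For smooth $X$, pseudo-effectivity follows from non-uniruledness, by bend-and-break and the duality between pseudo-effective divisors and movable curves \cite{FL17}.

Since $(H_3)$ holds for $p>3$ (Proposition \ref{H3}), we obtain:

\begin{cor}\label{four}
Theorem \ref{main} holds unconditionally for 4-folds in characteristic $p>3$. In particular $\kappa=\nu$ for every non-uniruled $\Q$-factorial minimal 4-fold pair of nef dimension at most three, and $\kappa=\kappa_\sigma$ for every smooth projective non-uniruled 4-fold with non-trivial Albanese map.
\end{cor}

We do not prove the whole conjecture for 4-folds. The case $\kappa(D)\leq 0$ with no $D$-trivial curve remains open, and we do not discuss the passage from $\kappa=\nu$ to semi-ampleness.

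\medskip

\textbf{Strategy of the proof:}
Let $f:X\dashrightarrow Y$ be the quotient by chains of $D$-trivial curves, an analogue of Lehmann's pseudo-effective reduction (see \cite{GL13}). No horizontal curve is $D$-trivial, so the systems $|mD+A|$ produce divisors on $Y$ with large Seshadri constants. Determinants of Frobenius direct images then bound $-K_Y$ and the relative canonical divisor in terms of $D$.

Next we iterate the relative Frobenius trace, adding one canonical divisor at each step (Lemma \ref{ladder}). This adapts the induction of Siu \cite{Siu98} to the methods of Patakfalvi and Ejiri \cite{Pa14, Ej17, EP23}. It shows that $D$ has numerical dimension zero on the fibers of $f$, so $D$ comes from a divisor $L$ on $Y$.

If $L$ is not big, take a movable class orthogonal to it. The same lemma gives a semistable sheaf on $Y$ which embeds the fibers birationally. An argument with the Hilbert point, modelled on Koll\'ar's ampleness lemma \cite{Ko90}, shows that the fibers vary and degenerate only in ways that this class does not see. As in \cite{Am05}, we then pass to a subfamily with constant fibers. The cover of its base which trivializes it is non-uniruled. Abundance on this cover gives a horizontal $D$-trivial curve, a contradiction.

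\medskip

Here are two applications. The first turns abundance into a question about curves.

\begin{cor}\label{equiv}
Assume projective log resolutions exist over perfect fields of characteristic $p$. Then $(H_r)$ holds for all $r$ if and only if, for every smooth projective non-uniruled $X$ and every $B\geq0$, either $K_X+B$ is big or $X$ carries a $(K_X+B)$-trivial curve.
\end{cor}

The second is Kawamata's theorem for non-uniruled 4-folds. Compare \cite[Theorem 4.1]{Zh19}, where the Albanese image has dimension at least $n-1$.

\begin{cor}\label{kaw}
Let $X$ be a smooth projective non-uniruled 4-fold in characteristic $p>3$ with $\kappa(X)=0$. Then its Albanese map is a separable fibration onto $A_X$. In particular, if $\dim A_X=4$ then $X$ is birational to an abelian variety.
\end{cor}

Sec. \ref{pre} contains preliminaries. The quotient $f$ is constructed in Sec. \ref{sec-red}, its fibers are studied in Sec. \ref{sec-trace}, and the constant subfamilies are found in Sec. \ref{sec-iso}. The proofs of the statements above are in Sec. \ref{sec-pf}.

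\medskip

\textbf{Notation and Conventions:}
The ground field $k$ is algebraically closed of characteristic $p$, and $q$ is a power of $p$. We write $M\preceq M'$ if $M'-M$ is $\Q$-linearly equivalent to an effective divisor. A \emph{pencil} is a Weil divisor with $h^0\geq2$. The letter $c$ denotes constants which may change from line to line.

Pullback by a finite purely inseparable morphism of normal varieties identifies $\Q$-divisors, and we omit it from the notation. Thus $K_{Y^{1/q}}=\frac1qK_Y$ for the Frobenius cover $Y^{1/q}\to Y$.

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A subvariety of $X_\Omega$ is \emph{moving} if it lies in no proper closed subset defined over $k$. A moving point is called \emph{generic}.

\section{Preliminaries}\label{pre}

\subsection{Abundant divisors and trivial curves}\label{sec-triv}
In this subsection $X$ is any normal projective variety of dimension $n$, $D$ is $\Q$-Cartier and $A$ is very ample. A non-degenerate $n$-fold in $\mathbb P^N$ has degree at least $N+1-n$. Hence, for Cartier $M$,
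\begin{equation}\label{h0vol}
h^0(M)\leq \vol(M+A)+n.
\end{equation}
So abundance implies $\kappa=\kappa_\sigma$. Abundance is unaffected by extending the ground field, by pulling back under a surjective generically finite morphism and adding an effective exceptional divisor, and by replacing $D$ with $D'$ when $D\preceq cD'\preceq c'D$.

Choose $r>0$ with $rD$ Cartier and put
$$S_{j,l}=H^0(X,jrD+lA),\qquad j\geq0,\ l\geq1.$$
For a moving curve $C$ and a linear system $S$ on $X$, let $\deg_CS$ be the degree of the free part of $S$ on the normalization of $C$. A \emph{$D$-trivial curve} is a moving curve $C$ such that
$$\sup\nolimits_j\deg_CS_{j,l}<\infty\quad\text{for every } l.$$
This does not depend on $A$ and $r$. It holds if $D\cdot C=0$, and for nef $D$ it is equivalent to $D\cdot C=0$.

\begin{lem}\label{curves}
(1) If $D$ is abundant and not big, then there is a $D$-trivial curve.

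(2) Let $V$ be a moving subvariety of dimension $v\geq1$ with $\dim S_{j,l}|_V\leq cl^v$ for all $j,l$. Let $C\subset V$ be cut out by generic members of $|A|$. Then $\deg_CS_{j,l}\leq c'l$ for all $j,l$.
\end{lem}
\begin{proof}
(1) Let $\kappa=\kappa(D)$. On a birational model, let $H\preceq D$ be semi-ample of Iitaka dimension $\kappa$. Let $M$ be the free part of $S_{j,l}$ on a higher model. Then
$$j^\kappa\, M\cdot H^\kappa\cdot A^{n-\kappa-1}\leq (M+jH+A)^n\leq \vol\big((r+1)jD+(l+1)A\big)=O(j^\kappa).$$
So a component of a generic complete intersection of type $H^\kappa A^{n-\kappa-1}$ is $D$-trivial.

(2) Let $M$ be the free part of $S_{j,l}\neq0$ on a model of $V$. The system $S_{j,l}\cdot H^0(lA)$ is birational on $V$, and its $i$-th power lies in $S_{ij,2il}$. Comparing Hilbert functions gives $(M+lA)^v\leq v!\,c\,(2l)^v$. Hence $M\cdot A^{v-1}\leq c'l$.
\end{proof}

\subsection{The inductive hypothesis}

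\begin{prop}\label{H3}
$(H_3)$ holds if $p>3$.
\end{prop}
\begin{proof}
Resolution is \cite{CP08}. Let $(V,\Delta)$ be as in $(H_3)$. For small $\epsilon\geq0$ the pair $(V,\epsilon\Delta)$ is klt with pseudo-effective log canonical divisor, so it has a log minimal model \cite{HX15, Bi16, HW22}. A nef log canonical divisor of a projective lc pair of dimension $\leq3$ is semi-ample for $p>3$: see \cite{XZ19, Xu23} and the references there for $\nu\neq1$, and \cite{OAI26a} for $\nu=1$. (For $p>42$ one can use \cite[Theorem 1.1]{BWX26} instead.) Hence $K_V+\epsilon\Delta$ is abundant. In particular $K_V\succeq0$, and therefore $\epsilon(K_V+\Delta)\preceq K_V+\epsilon\Delta\preceq K_V+\Delta$.
\end{proof}

\begin{lem}\label{hyp}
Assume $(H_r)$. Let $V$ be normal, projective and non-uniruled of dimension $\leq r$, and let $M\succeq K_V$ be $\Q$-Cartier. Then $M$ is abundant.
\end{lem}
\begin{proof}
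On a resolution $\pi:\tilde V\to V$ we have $\pi^*M+E\succeq K_{\tilde V}$ for some effective exceptional $E$.
\end{proof}

From now on we assume $(H_{n-1})$, and $X$ and $D=K_X+B$ are as in Theorem \ref{main}.

\subsection{Fibrations and Frobenius base change}\label{sec-prep}
Let $f:X\dashrightarrow Y$ be dominant, with $K(Y)$ algebraically closed in $K(X)$. Put $d=\dim Y$ and $e=n-d$, and assume $0<d<n$. We always make the following choices.

Take $Y$ smooth and projective, such that every prime divisor of $X$ dominates $Y$ or a divisor of $Y$. This is achieved by extracting finitely many divisorial valuations. Let $\pi:X'\to X$ be a normal birational model on which $f$ is a morphism. Put $D'=\pi^*D+E$, where $E$ is an effective Cartier exceptional divisor containing all exceptional divisors, so large that $D'\succeq K_{X'}$. Such an $E$ exists since $X$ is $\Q$-factorial.

Let $\K$ be the perfect closure of $K(Y)$. Resolve the reduced generic fiber of $X'$ over $\K$, and descend to $Y_1=Y^{1/q_1}$. We get a normal projective model $X_1\to X'$ of the field $K(X)K(Y_1)$, and a morphism
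$$h:X_1\to Y_1$$
whose generic fiber $G$ is smooth and geometrically connected. Let $D_1$ be the pullback of $D'$ plus a large multiple of the sum of the divisors exceptional over $X'$. Put $K_h=K_{X_1}-h^*K_{Y_1}$. Let $U\subset X_1$ be the open set where $X_1$ is smooth and $h$ is flat. It contains $G$, and it meets every divisor which is not exceptional over $X$.

Divisors on $X'$ and $X_1$ give $\Q$-divisors on $X$ by discarding the exceptional components. This is how $K_h$ and $f^*M$ are to be read in an inequality on $X$.

\begin{lem}\label{bc}
(1) $D_1|_G\succeq K_G$. If $f$ is inseparable, then $\kappa(D_1|_G-K_G)\geq1$.

(2) If $f$ is separable, then $K_h\preceq K_{X'/Y}$ away from the divisors exceptional over $X'$.

(3) $K_G\succeq0$ and $D_1|_G$ is abundant. If $D_1|_G$ is not big, then $X$ carries a $D$-trivial curve.

(4) Let $\bar\Omega$ be $\Omega_{U/Y_1}$ modulo torsion. There is a divisor $J\geq0$, supported where $h$ is not smooth, with the following property. Let $P$ be a line bundle on $U$ and $\G\subset h_*P$. Filter $h^*\G$ by the order of vanishing along the diagonal of $G\times G$. Then in codimension one the $i$-th quotient embeds in $P\otimes\Sym^i\bar\Omega\otimes\O(iJ)$. The same holds for subsheaves of Frobenius pullbacks of $h_*P$.
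\end{lem}
\begin{proof}
(1) Let $V$ be a normal variety over a field, and let $V'$ be the normalization of a reduced component of its geometric base change. Then $K_V|_{V'}-K_{V'}$ is linearly equivalent to an effective divisor \cite{Ta18}. If $V$ is projective, has no new constants and is geometrically non-reduced, this divisor moves \cite[Theorem 1.1]{JW21}. Apply this to the generic fiber of $X'$.

(2) In codimension one, $X'\times_YY_1$ is a reduced local complete intersection whose relative dualizing sheaf is the pullback of $\omega_{X'/Y}$. Normalization subtracts the conductor.

(3) The fiber $G$ is geometrically non-uniruled because $X$ is non-uniruled. Apply (1) and Lemmas \ref{hyp} and \ref{curves}.

(4) The embedding takes the leading Taylor coefficient, which is regular where $h$ is smooth. At each of the finitely many other divisors, complete local coordinates on $Y_1$ to a generically \'etale map to $\mathbb A^n$, with Jacobian $\jmath$. By Hensel's lemma, the Taylor series of a regular function has regular coefficients in the variables $t/\jmath^2$. So a Hasse derivative of order $i$ has denominator at most $\jmath^{2i}$.
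\end{proof}

\subsection{Slopes}
A \emph{degree function} on a $\Q$-factorial projective variety $V$ is a nonzero linear form $\deg$ on $N^1(V)_{\mathbb R}$ which is non-negative on effective divisors. It is positive on big divisors. Every non-big divisor has degree $\leq0$ for some degree function. We extend $\deg$ to birational models by push-forward.

For torsion free sheaves we compute slopes $\mu$ using the subsheaves of the pullbacks to all $V^{1/q}$. Thus ``semistable'' means strongly semistable, and Harder--Narasimhan filtrations are defined over the perfect closure of $K(V)$. We use the tensor product theorem
\begin{equation}\label{tensor}
\mu_{\min}(\mathcal E\otimes \mathcal E')\geq\mu_{\min}(\mathcal E)+\mu_{\min}(\mathcal E').
\end{equation}
This goes back to \cite{RR84}. In the present generality, it and the existence of the filtrations are contained in \cite[Chap. 4 and Corollary 5.6.2]{CM20}, applied to the perfect closure of $K(V)$, with the prime divisors $T$ as places of mass $\deg T$. See also \cite{JLR26}. In particular, symmetric and exterior powers of a semistable sheaf are semistable.

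\subsection{Foliations and Albanese maps}
The next lemma is the device of \cite[Sec. 4]{Zh19}.

\begin{lem}\label{fol}
Let $a$ be a morphism from $X$ to an abelian variety. There are finite purely inseparable morphisms of normal varieties $X=X^0\to\cdots\to X^s$ over $a(X)$, with $s\geq1$, such that $X^s\to a(X)$ is separable and
$$K_{X^{i+1}}\sim pK_{X^i}-(p-1)\det\mathcal N_i .$$
Here $\mathcal N_i\subset\Omega_{X^i}$ is the saturation of the subsheaf generated by the invariant 1-forms. In particular $p^sD\succeq K_{X^s}$.
\end{lem}
\begin{proof}
Let $X^{i+1}$ be the quotient of $X^i$ by the foliation $\mathcal N_i^\perp$. Its function field is $K(X)^{p^{i+1}}K(a(X))$, which is separable over $K(a(X))$ for large $i$. The formula is the canonical bundle formula for a foliation quotient, and $\det\mathcal N_i$ is effective.
\end{proof}

The variety $X^s$ is again $\Q$-factorial and non-uniruled. So in proving abundance we may replace $(X,D)$ by $(X^s,p^sD)$.

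\section{The quotient by trivial curves}\label{sec-red}

Choose $A$ so that $A\pm K_X$ and $A+rD$ are linearly equivalent to effective divisors. The first lemma holds on any normal projective variety.

\begin{lem}\label{root}
Let $E$ be a Cartier divisor and $\sigma\in H^0(X_\Omega,qE)$. Let $z$ be a generic point with $\mult_z\sigma<q$. Then there is $\tau\in H^0(X_\Omega,E+(n+2)A)$ with $\tau(z)\neq0$ and
$$\mult_x\tau\geq \tfrac1q\mult_x\sigma-n\quad\text{for all generic }x.$$
In particular, $E+(n+3)A$ has a nonzero section whenever $E$ is pseudo-effective.
\end{lem}
\begin{proof}
The sections $g$ of $K_X+(n+1)qA$ generate modulo $\m_z^{[q]}$, and $\sigma\notin\m_z^{[q]}$. So for some $g$, the Frobenius trace $\Tr(\sigma g)\in H^0(K_X+E+(n+1)A)$ does not vanish at $z$. Multiply it by a section of $A-K_X$ defined over $k$. The estimate follows from $\m_x^{(i+n-1)q}\subset(\m_x^i)^{[q]}$. For the last assertion, apply this to a section of $q(E+A)$ defined over $k$, with $q\gg0$.
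\end{proof}

\begin{prop}\label{red}
There is a dominant map $f:X\dashrightarrow Y$, with $K(Y)$ algebraically closed in $K(X)$, which has the following properties. Let $F\subset X_\Omega$ be the closure of a reduced generic fiber, and let $e=\dim F$.

(1) Every $D$-trivial curve is contracted by $f$.

(2) $\dim S_{j,l}|_F\leq cl^e$ for all $j,l$.
\end{prop}
\begin{proof}
The construction of $f$ is the usual one (cf. \cite[IV.4]{Ko96}). Call two generic points \emph{equivalent} if they are joined by a chain of $D$-trivial curves meeting at generic points. This relation is invariant under $\mathrm{Aut}(\Omega/k)$. Choose equivalent points $x,x'$ with $e=\mathrm{trdeg}_{k(x)}k(x,x')$ maximal, and let $F$ be the locus of $x'$ over $\overline{k(x)}$.

Let $x''\in F$ be generic over $k(x,x')$. It is equivalent to $x'$. Its locus over $\overline{k(x')}$ contains $F$, so equals $F$ by maximality. Thus the field of definition $k_F$ of $F$ is algebraic over $k(x')$, and has transcendence degree $n-e$. Hence every generic point of $X$ lying on $F$ is generic on $F$ over $k_F$. Any two such points are equivalent: compare both with a third point independent of them. Call the conjugates of $F$ \emph{leaves}. Every generic point lies on a leaf.

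Let $V$ be a leaf or a $D$-trivial curve. Let $y,z$ be independent generic points of $V$ over its field of definition $k_V$, and let $F$ be a leaf through $z$. A sufficiently generic point of $F$ is equivalent to $y$. By maximality its locus over $\overline{k_V(y)}$ is $F$. So $F$ is defined over this field and contains $z$, whence $V\subset F$. Therefore each generic point $x$ lies on exactly one leaf, and this leaf is defined over a purely inseparable extension of $k(x)$. So the leaves are the reduced generic fibers of a map $f$, and (1) holds.

For (2), let $0\neq\sigma\in S_{j,l}\otimes\Omega$. Let $C$ be a $D$-trivial curve through a generic point $x$, and put $u=\mult_C\sigma$. Take $q$ minimal with $q>\max(u,l)$, and put $j'=\lceil j/q\rceil$. After multiplication by a section defined over $k$, $\sigma$ becomes a section of $q(j'rD+2A)$. Lemma \ref{root} gives $\tau\in S_{j',n+4}\otimes\Omega$ which is nonzero on $C$. Since $x$ is not a base point, $\mult_x\tau\leq\deg_CS_{j',n+4}\leq c$. Hence
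$$\mult_x\sigma\leq c\,(\mult_C\sigma+l).$$
Apply this along a chain from $x\in F$ to a point of $F$ which is generic over $x$ and $\sigma$. The chains can be taken conjugate to a fixed one, so
$$\mult_x\sigma\leq c\,(\mult_F\sigma+l)$$
with $c$ independent of $\sigma$, $j$ and $l$.

Let $d=n-e$. Choose sections $t_0,\dots,t_d$ of a multiple of $A$ such that $t_1/t_0,\dots,t_d/t_0$ generate the ideal of $F$ at its generic point. Let $\sigma_1,\dots,\sigma_\rho\in S_{j,l}$ be independent on $F$. Consider their products with the monomials of degree $l$ in the $t_i$. Every non-trivial combination of these has multiplicity $\leq l$ along $F$, hence multiplicity $\leq cl$ at $x$. So $\rho\binom{l+d}{d}\leq cl^n$.
\end{proof}

Call a $\Q$-divisor $M$ on $X$ \emph{negligible} if for every $\delta>0$ there is $m\geq0$ with $M\preceq mD+\delta A$. Such divisors form a convex cone.

\begin{prop}\label{negl}
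Let $f$ be the map of Proposition \ref{red}, and assume $0<d<n$. For all choices in Sec. \ref{sec-prep}, the divisors $-f^*K_Y$ and $K_h$ are negligible.
\end{prop}
\begin{proof}
Step 1: \emph{Divisors on the base.}
For $S_{j,l}\neq0$, let $\G\subset h_*\O(jrD+lA)$ be the subsheaf it generates. Its rank is $\rho=\dim S_{j,l}|_F\leq cl^e$. Let $\mathfrak n_{j,l}\subset|\det\G|$ be the system given by $\bigwedge^\rho S_{j,l}$.

By Lemma \ref{curves} (2), applied to complete intersections through the point, a nonzero element of $S_{j,l}|_F$ has multiplicity $\leq cl$ at a generic point. So the filtration of Lemma \ref{bc} (4) has length $\leq cl$. Taking determinants gives
\begin{equation}\label{wr}
\tfrac1{\rho l}f^*\det\G\preceq \tfrac{jr}{l}D+cA,
\end{equation}
with $c$ independent of $j$ and $l$.

We claim that $\frac1{\rho l}\deg_C\mathfrak n_{j,l}$ is unbounded for every moving curve $C$ in $Y_1$. Let $V\subset X_\Omega$ be the moving subvariety of dimension $e+1$ lying over $C$. The space $S_{j,l}|_V$ consists of sections of a globally generated bundle of rank $\rho$ and degree $\deg_C\mathfrak n_{j,l}$ on the normalization of $C$. So its dimension is at most $\rho+\deg_C\mathfrak n_{j,l}$. If the claim failed, this would be $\leq cl^{e+1}$. Lemma \ref{curves} (2) would then give a $D$-trivial curve not contracted by $f$.

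\medskip

Step 2: \emph{Large Seshadri constants.}
We cut down subvarieties as in \cite{CTX15}. Fix a generic point $y$ of $Y_1$, a very ample divisor $H$, a rational $\epsilon>0$, and $t=d+2$. We treat finitely many positive-dimensional subvarieties $V_1=Y_1,V_2,\dots$ through $y$ in turn.

Given $V_i$, consider $N_i=2^{-i}\epsilon(\frac1{\rho l}\det\G+H)$ with the $\Q$-linear system defined by $\mathfrak n_{j,l}$ and $|H|$. This system is birational on $V_i$. Apply Step 1 to a generic complete intersection curve in $V_i$. It lets us choose $j,l$ so that the volume of the system on $V_i$ exceeds $t^{\dim V_i}\mult_yV_i$. Then some member does not contain $V_i$ and has order $\geq t$ at $y$ on $V_i$. Add to the list the positive-dimensional components through $y$ of its intersection with $V_i$. The process stops because dimensions drop.

Put $N=\sum N_i$. By \eqref{wr}, $f^*N\preceq mD+c\epsilon A$ for some $m$. The free part $M$ of the sum of the systems is ample on its normalized graph. A curve $C$ through $y$ lies in some minimal $V_i$, so $M\cdot C\geq t\mult_yC$. Thus $M$ has Seshadri constant $\geq d+2$ at $y$. So $|bN|$ separates $(d+1)b$-jets at $y$ for large divisible $b$ (see \cite{MS14}).

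For large $q$ we can therefore find $b\leq q$ such that $H^0(bN)$ surjects onto $\O_y/\m_y^{[q]}$. This means that $H^0(bN)$ spans $K(Y_1)$ over $K(Y_1)^q$. Now extract $(q/q_1)$-th roots and take $\epsilon$ small. For every $\delta>0$ we obtain $Y_2=Y^{1/q}$, with $q>q_1$, and an integral divisor $E$ on $Y_2$ such that
$$H^0(Y_2,E)\text{ spans }K(Y_2)\text{ over }K(Y),\qquad f^*E\preceq mD+\delta A .$$

\medskip

Step 3: \emph{Determinants.}
For a torsion free sheaf write $\mathrm{sl}=\det/\mathrm{rank}$. If $\phi:V'\to V$ is a finite purely inseparable morphism of normal varieties, duality gives
$$\mathrm{sl}(\phi_*\mathcal E)\sim_\Q\mathrm{sl}(\mathcal E)+\tfrac12(K_V-K_{V'}).$$
A generically globally generated sheaf has $\mathrm{sl}\succeq0$. Applied to the direct image of $\O(E)$ on $Y$, this gives $-(1-\frac1q)K_Y\preceq2E$. So $-f^*K_Y$ is negligible.

Next push $\O(E)$ forward to $Y_1$, pull it back to the normalization of $X$ in $K(X_1)$, and push it forward to $X$. The result is generically globally generated, because $K(X_1)\otimes_{K(Y_1)}K(Y_2)$ is a quotient of $K(X)\otimes_{K(Y)}K(Y_2)$. Hence
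$$K_h\preceq K_X+2f^*E-\tfrac1qf^*K_Y .$$
Since $K_X\preceq D$, the divisor $K_h$ is negligible.
\end{proof}

\section{Frobenius traces on the generic fiber}\label{sec-trace}

Keep the notation of Sec. \ref{sec-prep}, for an arbitrary $f$. Let $U^0\subset U$ be an open set whose image contains all codimension one points of $Y_1$, and let $G^0\subset G$ be its generic fiber. Assume that
$$\V(P)=H^0(G^0_\K,P)$$
is finite dimensional for every line bundle $P$ on $U^0$. For example, one can take $U^0=U$.

For each prime divisor $T$ of $Y_1$, the stalk of $(h|_{U^0})_*P$ at $T$ is then a finite $\O_T$-module. Indeed, let $v$ be a divisor of $U^0$ over $T$. The ring $\O_v\otimes\hat\O_T$ is a Noetherian domain, so no nonzero element of it is infinitely divisible by a uniformizer of $T$. By Chevalley's lemma, $v$ is bounded on the primitive vectors of any fixed lattice, which proves the claim.

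These stalks define a reflexive sheaf on $Y_1$, so we can speak of slopes of subspaces of $\V(P)$. A nonzero $\sigma\in\V(P)$ has a $\Q$-divisor $\dv\sigma$ on $Y_1$, which records its orders of vanishing as a rational section of this sheaf. The Frobenius trace $\Tr:\V(K_h+qP)\to\V(K_h+P)$ is the generic fiber of the trace of the relative Frobenius of $U^0/Y_1$. Hence
$$\dv(\sigma\sigma')\geq\dv\sigma+\dv\sigma',\qquad \dv\Tr(\sigma)\geq\tfrac1q\dv\sigma .$$

We use two decreasing filtrations $\F^t\V(P)$, $t\in\mathbb R$.
\begin{itemize}
\item The \emph{section filtration}, for an ample $H$ on $Y_1$. Here $\F^t$ is spanned by the $\sigma$ with $\dv\sigma\succeq t'H$ for some rational $t'\geq t$.
\item The \emph{slope filtration}, for a degree function on $Y$. Here $\F^t$ is the largest subspace with $\mu_{\min}\geq t$.
\end{itemize}
For a nonzero subspace $V$ put $\varphi(V)=\sup\{t: V\subset\F^t\}\in\mathbb R$. For both filtrations, using \eqref{tensor} for the second,
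\begin{equation}\label{ax}
\varphi(VV')\geq\varphi(V)+\varphi(V'),\qquad \varphi(\Tr V)\geq\tfrac1q\varphi(V).
\end{equation}

Let $\Delta$ be a reduced snc divisor on $G$. We take $\Delta=0$ except in Lemma \ref{bigladder}. By Fujita vanishing on $G$ and on $G\times G$, the following hold whenever $A',A''$ are \emph{sufficiently ample}, that is, exceed a fixed ample divisor by nef divisors.
\begin{itemize}
\item[(a)] $A'$ is very ample and $H^0(A')\cdot H^0(A'')=H^0(A'+A'')$.
\item[(b)] $\Tr:H^0(K_G+\Delta+qA')\to H^0(K_G+\Delta+A')$ is surjective for all $q$.
\item[(c)] If $\Delta=0$ and $\Gamma\geq0$ is any divisor, then $H^0(K_G+qA'-\Gamma)$ surjects onto $H^0(K_G+A')$ for $q\gg0$.
\end{itemize}
Here all sections are taken on $G_\K$. For (c), some iterate of the trace maps the sheaf $\omega_G(-\Gamma)$ onto $\omega_G$ because $G$ is smooth. Apply Serre vanishing, and compose with (b).

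Fix a nonzero $s\in H^0(G,mK_G)$.

\begin{lem}\label{ladder}
Let $P$ be a line bundle on $U^0$. Let $A'$ be a divisor on $G$ such that $A'+iK_G$ is sufficiently ample for $0\leq i\leq m$, and let $\theta$ be a nonzero section of $P-A'$ on $G^0$. Suppose $\F^{l\beta}\V(lP)\neq0$ for some $l\geq1$. Then for every $\eta>0$ there are arbitrarily large multiples $j$ of $m$ with
$$\theta s^{j/m}H^0(A')\subset\F^{\beta-\eta}\V(P+jK_h).$$
\end{lem}
\begin{proof}
Take $0\neq z\in\F^{l\beta}\V(lP)$, and let $\Gamma$ be the polar divisor on $G_\K$ of the rational section $\theta^l/z$ of $-lA'$. Take $q$ so large that (c) holds for $\Gamma$ and all $A_i=A'+iK_G$ with $0\leq i<m$.

For $j\geq0$ write $j=bm+i$ with $0\leq i<m$, and set $\tau=\theta s^b$. Define
$$V_0=\theta H^0(A'),\qquad V_{j+1}=\tau H^0(K_G+A_i)\subset\V(P+(j+1)K_h).$$
Then $V_j\supset\tau H^0(A_i)$. Put $y=lj+1$ and $x=q-l-y$, and suppose $x\geq0$. By (a),
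$$z\,V_j^x\,V_{j+1}^y\ \supset\ z\,\tau^{q-l}H^0\big((q-l)A_i+yK_G\big)\ \supset\ \tau^qH^0(K_G+qA_i-\Gamma).$$
The second inclusion holds because $w\tau^l/z$ is regular on $G$ when $w$ vanishes along $\Gamma$. These are subspaces of $\V(K_h+q(P+jK_h))$, and the trace of the last one is $V_{j+1}$. By \eqref{ax},
$$q\varphi(V_{j+1})\geq l\beta+x\varphi(V_j)+y\varphi(V_{j+1}).$$
With $\delta_j=\beta-\varphi(V_j)$ this reads $(q-1-lj)\delta_{j+1}\leq(q-1-l(j+1))\delta_j$. So
$$\delta_j\leq\Big(1-\frac{lj}{q-1}\Big)\delta_0\quad\text{for } lj\leq q-1.$$
Take the largest such $j$ divisible by $m$, and let $q\to\infty$.
\end{proof}

Take $U^0=U$, the section filtration, and $P$ a large multiple of an ample divisor. The lemma gives $P+jK_h+h^*H\succeq0$ for arbitrarily large $j$. Hence
\begin{equation}\label{psef}
K_h\text{ is pseudo-effective on }X.
\end{equation}

Say that $D$ is \emph{rigid along $f$} if $\kappa(D_1|_G)=0$. By Lemma \ref{bc}, $f$ is then separable and $\vol(mD_1|_G+A')$ is bounded in $m$ for every $A'$.

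\begin{prop}\label{rigid}
Suppose that $K_h$ is negligible for all choices in Sec. \ref{sec-prep}. Suppose that $\deg_CS_{j,l}\leq cl$ for all $j,l$, where $C$ is a generic complete intersection curve in a generic fiber of $f$. Then $D$ is rigid along $f$.
\end{prop}
\begin{proof}
Otherwise, after passing to a higher model, there is a semi-ample $M\preceq D_1|_G$ with $M\cdot C>0$. Let $A_1$ be ample on $X_1$. For $t>0$ and $l$ large and divisible, put
$$P=l(tD_1+A_1),\qquad A'=l(tM+A_1|_G).$$
Since $D$ is pseudo-effective, $P$ has a nonzero section on $U$. Apply Lemma \ref{ladder} with $U^0=U$, the section filtration, $\beta=0$ and $\eta=1$. We obtain elements $\sigma\in\V(P+jK_h)$ with $\dv\sigma+H\succeq0$ whose span has degree $\geq A'\cdot C$ on $C$. Their powers, multiplied by functions on $Y$, give a $\Q$-linear system on $X$ of class $P+jK_h+f^*H$ and of degree $\geq lt\,M\cdot C$ on $C$.

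Since $K_h$ is negligible, this class is $\preceq m'D+c'lA$, with $c'$ independent of $t$, $l$ and $j$. The hypothesis on $C$ gives $t\,M\cdot C\leq cc'$, which is false for large $t$.
\end{proof}

The following variant is needed only for cases (3) and (4) of Theorem \ref{main}.

\begin{lem}\label{bigladder}
Let $U^0=U$. Let $\Delta$ be a reduced horizontal divisor, snc on $G$, such that $\Lambda=K_h+\Delta$ is big on $G$. Then for some $b>0$ there is a subspace $V\subset\V(b\Lambda)$ which defines a birational map on $G$ and has $\varphi(V)\geq0$ for the section filtration.
\end{lem}
\begin{proof}
The inequalities \eqref{ax} also hold for the trace $\V(\Lambda+qP)\to\V(\Lambda+P)$, since it factors through $\V(K_h+q(P+\Delta))$. Choose $A_0$ on $G$ with $A_0$ and $\Lambda+A_0$ sufficiently ample. Choose a nonzero section $\theta$ of $m'\Lambda-A_0$ on $G$, and put $V_0=\theta H^0(A_0)$. Then choose a line bundle $A'$ on $U$ such that $A'+i\Lambda$ is sufficiently ample on $G$ for $0\leq i\leq m'$.

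Let $\tau$ be a product of nonzero elements of $V_0$, and put $T_i=\tau H^0(A'+i\Lambda)$. By (a) and (b), $T_{i+1}=\Tr(T_i^{p-1}T_{i+1})$ for $i<m'$. Hence $\varphi(T_{i+1})\geq\varphi(T_i)$. Since $T_{m'}\supset V_0T_0$, induction gives $\varphi(V_0^tH^0(A'))\geq\varphi(H^0(A'))$ for all $t$.

Fix $u$ with $\Lambda+uA_0-A'$ sufficiently ample. Then
$$\theta^qH^0(\Lambda+qA_0)=V_0^{q-u}H^0(A')\cdot\theta^uH^0(\Lambda+uA_0-A'),$$
so $\varphi$ of this space is bounded below independently of $q$. Its trace is $V=\theta H^0(\Lambda+A_0)$. Let $q\to\infty$.
\end{proof}

\section{Subfamilies with constant fibers}\label{sec-iso}

Keep the notation of Sec. \ref{sec-trace}, and fix a degree function on $Y$.

\begin{prop}\label{hilb}
Let $W\subset\V(P)$ be semistable of slope $\mu$ and define a birational map on $G$. Assume $\mu_{\max}(\V(bP))\leq b\mu$ for all $b\geq1$. Then there exist
\begin{itemize}
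\item a Frobenius cover $Y_2=Y^{1/q_2}$ of $Y_1$ and a dense open set $Y^0\subset Y_2$,
\item a dominant morphism $g:Y^0\to Z$ to an affine variety, and
\item a normal variety $I$ over an algebraically closed extension of $K(Z)$, finite and surjective over a component of the geometric generic fiber of $g$,
\end{itemize}
with the following properties.

(1) Every prime divisor in $Y_2\setminus Y^0$ has degree zero.

(2) The bundle $\mathbb P(W)$ has a trivialization over $I$ in which the image of $G$ is constant.

(3) $I$ is not uniruled, and $K_I\preceq K_{Y_2}|_I$. Codimension one points of $I$ map to points of codimension $\leq1$ in $Y_2$.
\end{prop}
\begin{proof}
Choose $Y_2$ on which $W$ is defined, and regard $W$ as a saturated subsheaf, of rank $\rho$. Take $b$ so large that the image of $G$ in $\mathbb P(W)$ is cut out by forms of degree $b$. Let $Q$ be the image sheaf of $\Sym^bW$ in $\V(bP)$, of rank $\rho'$. Then $\deg Q\leq\rho'b\mu$.

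Let $\Phi$ be the $\mathrm{PGL}_\rho$-bundle of projective frames of $W$, over the open set where $W$ and $Q$ are locally free. The quotient $\Sym^bW\to Q$ defines an equivariant morphism $\psi$ from $\Phi$ to a Grassmannian. Let $\Xi$ be the closure of its image. By Rosenlicht's theorem there is a dense invariant open set $\Xi^0$ with an affine geometric quotient $Z$. Let $Y^0$ be the image of $\psi^{-1}(\Xi^0)$, and let $g$ be the induced morphism.

To prove (1), take $u$ large and consider the forms of degree $u$ in the Pl\"ucker coordinates which vanish on $\Xi\setminus\Xi^0$. They form a representation of $\mathrm{GL}_\rho$, so they define a subsheaf
$$\mathcal I\subset\Sym^u\textstyle\bigwedge^{\rho'}\Sym^bW .$$
The determinant of a representation is a power of $\det$, determined by the action of the scalars. So $\mathcal I$ has the same slope $u\rho'b\mu$ as the sheaf on the right. That sheaf is semistable, hence so is $\mathcal I$. Evaluation gives a nonzero map $\mathcal I\to(\det Q)^{u}$, which vanishes along every divisor $T\subset Y_2\setminus Y^0$. Thus $u\rho'b\mu\leq u\deg Q-\deg T$, and $\deg T=0$.

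Let $\xi$ be the geometric generic point of $\Xi$. Let $I$ be the normalization of a reduced component of $\psi^{-1}(\xi)$. Then (2) holds by construction. The variety $G_\xi\subset\mathbb P^{\rho-1}$ defined by $\xi$ is non-degenerate and not uniruled. So its stabilizer contains neither $\mathbb G_a$ nor $\mathbb G_m$, and is finite. The orbit of $\xi$ is closed in $\Xi^0$, so the orbit map to $\Xi^0$ is finite. The morphism from $\psi^{-1}(\xi)$ to the base change of $Y^0$ is locally a pullback of this orbit map. Hence it is finite, and its image is the geometric generic fiber of $g$. Both are equidimensional, so $I$ surjects onto a component.

The canonical bundle of $\Phi$, and hence of the generic fiber of $\psi$, is the pullback of $K_{Y_2}$. So $K_I\preceq K_{Y_2}|_I$ by \cite{Ta18}, as recalled in Lemma \ref{bc}. The assertion on codimension holds since $\psi^{-1}(\xi)\to\Phi\to Y_2$ is flat. Finally, $G_\xi\times I$ is birational to $U^0\times_{Y_1}I$, which dominates $X$. A moving rational curve in $I$ would therefore give one in $X$.
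\end{proof}

Now suppose that $D$ is rigid along $f$. Then we can write $D'\sim_\Q R+f^*L$, where $R$ is effective along all divisors which dominate $Y$ or a divisor of $Y$, and every prime divisor $T\subset Y$ is dominated by some prime divisor $v_T\not\subset\mathrm{Supp}\,R$.

Let $\Gamma\subset G$ be the support of the unique effective divisor $\Q$-linearly equivalent to $D_1|_G$. It contains the horizontal part of $R$, the horizontal exceptional divisors and the zeros of $s$. Choose $U^0$ with generic fiber $G^0=G\setminus\Gamma$, such that its only divisor over $T$ is the one lying over $v_T$. The spaces $\V(P)$ are finite dimensional by \eqref{h0vol}. Regular functions on $G^0$ are constant, so $h^*M\succeq0$ on $U^0$ implies $M\succeq0$ on $Y$.

The divisor of $s$ on $U^0$ is the pullback of a divisor $m\lambda$ on $Y_1$, which we may assume integral. By construction and Lemma \ref{bc} (2),
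\begin{equation}\label{cbf}
K_h|_{U^0}\sim_\Q h^*\lambda,\qquad D_1|_{U^0}\sim_\Q h^*L,\qquad K_Y+\lambda\preceq L,
\end{equation}
and $f^*L\preceq D$ on $X$.

\begin{prop}\label{const}
Suppose that $D$ is rigid along $f$ and that $\deg L=0\leq\deg K_Y$. Then Proposition \ref{hilb} applies to suitable $P$ and $W$, and $\lambda|_I\succeq0$.
\end{prop}
\begin{proof}
By \eqref{cbf}, $\deg\lambda\leq0$. Take $A'$ as in Lemma \ref{ladder}, let $P$ extend $A'|_{G^0}$, and let $\theta=1$. Multiplication by $s$ is an isomorphism $\V(P')\to\V(P'+mK_h)$ for every $P'$, and it shifts slopes by $m\deg\lambda$. Apply the lemma to the slope filtration, with $\beta=\frac1l\mu_{\max}(\V(lP))$. We get
$$H^0(A')\subset\F^{\beta-\eta-j\deg\lambda}\V(P)\subset\F^{\beta-\eta}\V(P)$$
for all $\eta>0$. Hence $\beta\leq\mu_{\max}(\V(P))$ for every $l$. The case $l=1$ shows that the maximal destabilizing subspace $W\subset\V(P)$ contains $H^0(A')$. These are the hypotheses of Proposition \ref{hilb}.

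Let $\tilde G$ be a resolution of the constant fiber $G_\xi$. It is birational to $G$ over a field extension, so it has a nonzero $m$-canonical form. Let $\tilde U$ be the normalization of $U^0\times_{Y_1}I$. The rational map $\tilde U\dashrightarrow\tilde G$ is defined in codimension one, so the form pulls back to a section of $mK_{\tilde U/I}$. Adding the conductor, we get a nonzero section of the pullback of $m\lambda$. It is constant on the generic fiber. By Proposition \ref{hilb} (3), $\tilde U\to I$ is surjective in codimension one. So the section comes from a section of $m\lambda|_I$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-pf}

We begin with case (1). Let $f:X\dashrightarrow Y$ be the map of Proposition \ref{red}. Since there is a $D$-trivial curve, $d=\dim Y<n$.

\subsection{The case $0<d<n$}
By Lemma \ref{curves} (2) and Propositions \ref{negl} and \ref{rigid}, $D$ is rigid along $f$. A section of $l(mD+A)$ vanishes to order at most $cl(m+1)$ along a general fiber of $h$, and this fiber has trivial normal bundle. Hence
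$$\vol(mD+A)\leq c(m+1)^d\vol\big((mD+A)|_G\big)=O(m^d).$$
It therefore suffices to prove that $L$ is big. Suppose it is not, and choose a degree function with $\deg L\leq0$. Take $r$ sufficiently divisible.

Let $t\geq0$ be an integer. Since $-f^*K_Y$ is negligible, $jrD'+\pi^*A+tf^*K_Y$ is pseudo-effective on $X'$ for $j\gg0$. By Lemma \ref{root} there is a divisor $A_0$, independent of $j$ and $t$, such that $jrD'+A_0+tf^*K_Y$ has a nonzero section. By \eqref{cbf},
$$-jr\deg L-t\deg K_Y\leq\mu_{\max}(\V(A_0)).$$
It follows that $\deg L=0$, and then that $\deg K_Y\geq0$. So Proposition \ref{const} applies. Since $K_{Y_2}=\frac1{q_2}K_Y$ and $\lambda|_I\succeq0$, we get $K_I\preceq\frac1{q_2}L|_I$.

Let $Y_3\to Y_2$ be a normal projective birational model containing $Y^0$, such that $Y_3\setminus Y^0$ is the support of an effective Cartier divisor $N$, and $g$ extends to a morphism to the projective closure of $Z$. Then $\deg N=0$. Let $\bar I\supset I$ be the normal compactification which is finite over the base change of $Y_3$. For large $b$, the divisor $M=\frac1{q_2}L+bN$ satisfies $K_{\bar I}\preceq M|_{\bar I}$. By Lemma \ref{hyp}, $M|_{\bar I}$ is abundant.

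The pullback of the hyperplane at infinity of $Z$ is supported on $N$. So if $\bar I$ were a point, or $M|_{\bar I}$ were big, then $M+b'N$ would be big for large $b'$. This is impossible, since it has degree zero. By Lemma \ref{curves} (1), $\bar I$ carries an $M$-trivial curve. Its image $C$ in $Y_1$ is an $L$-trivial curve.

Let $C'$ be a moving curve in $X$ lying over $C$, and fix $l$. Choose a basis $\sigma_i$ of $H^0(G^0,lA)$. By \eqref{cbf} there is a divisor $H_l$ on $Y_1$ such that, up to a common factor,
$$S_{j,l}\subset\sum\nolimits_i H^0(Y_1,jrL+H_l)\cdot\sigma_i\quad\text{for all }j.$$
So $\deg_{C'}S_{j,l}$ is bounded in $j$. Thus $C'$ is $D$-trivial, which contradicts Proposition \ref{red} (1).

\subsection{The case $d=0$}\label{d0}
Now $\vol(mD+A)$ is bounded, and we must show that $D\succeq0$. Boundedness implies:
\begin{equation}\label{nopencil}
\text{there is no pencil }M\text{ with }cD-M\text{ pseudo-effective for some }c>0.
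\end{equation}
On a smooth projective variety, a pseudo-effective divisor with $\kappa_\sigma=0$ is numerically equivalent to its negative part \cite{CHMS14}. Apply this on an alteration and push forward. We find that $D$ is numerically equivalent to an effective $\Q$-divisor. So $D\succeq a_X^*P$ for some $P\in\mathrm{Pic}^0(A_X)\otimes\Q$. If $A_X=0$ we are done.

Otherwise, by Lemma \ref{fol} we may assume that $X$ is separable over its image in the abelian variety. If it is generically finite over the image, then $K_X$ is effective and we are done. If not, let $f:X\dashrightarrow Y$ now denote the Stein factorization, prepared as in Sec. \ref{sec-prep}. Then $K_Y\succeq0$, and $K_h\preceq D-f^*K_Y$ is negligible. By Lemma \ref{curves} (2), the moving part of $S_{j,l}$ has $A$-degree $\leq cl$. So its degree on any fixed moving curve is $O(l)$. By Proposition \ref{rigid}, $D$ is rigid along $f$.

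By \eqref{psef}, $D-f^*K_Y$ is pseudo-effective, so $\kappa(Y)=0$ by \eqref{nopencil}. A smooth projective variety of maximal Albanese dimension with $\kappa=0$ is birational to an abelian variety \cite[Theorem 0.2]{HPZ19}. So there is a birational morphism $\phi:Y\to Y_{\min}$ to an abelian variety, and $P$ descends to $Y_{\min}$.

By \eqref{cbf}, $L-P\sim_\Q L_0\geq0$. We have $\phi^*\phi_*L_0\preceq L_0+cK_Y$, and effective divisors on $Y_{\min}$ are semi-ample. So \eqref{nopencil} gives $\phi_*L_0=0$. Take the degree function given by a polarization of $Y_{\min}$. Then $\deg L=\deg K_Y=0$, and Proposition \ref{const} applies.

The divisors outside $Y^0$ are $\phi$-exceptional. So $Z$ is a point and $I\to Y^0$ is finite and surjective after base change. Taking norms gives $\lambda\succeq0$ on $Y^0$. Hence $P\sim_\Q\phi_*L\succeq0$. Thus $P\sim_\Q0$ and $D\succeq0$. This completes case (1).

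\subsection{Cases (2) and (3)}
We may assume that $D$ is not big. Choose a degree function on $X$ with $\deg D=0$.

Suppose that there is a pencil $M$ of degree zero, and consider the fibration over a curve which it defines. If $D_1$ were big on its generic fiber, then $D+cM$ would be big. So it is not, and Lemma \ref{bc} (3) puts us in case (1). This proves case (2).

In case (3), let $f$ be the Stein factorization of the given map. It is separable, and $K_Y\succeq0$ by $(H_{n-1})$. By case (1) we may assume that $D_1|_G$ is big and that there is no pencil of degree zero. We derive a contradiction. Note that $\deg\circ f^*$ is now a degree function on $Y$.

By Lemma \ref{bc} (2), $D_1\sim_\Q K_h+h^*K_Y+\Theta$ on $U$ with $\Theta\geq0$. By \eqref{psef}, all three terms have degree zero. Choose $G$ so that the reduced horizontal part $\Delta$ of $\Theta$ is snc on $G$. Then $\Lambda=K_h+\Delta$ has degree zero, and it is big on $G$ because $K_G\succeq0$. Take $U^0=U$ and let $V\subset\V(P)$, $P=b\Lambda$, be given by Lemma \ref{bigladder}.

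For every $\eta>0$, $V$ lies in the span of elements $\sigma$ with $\dv\sigma\succeq-\eta H$. The relative forms $\sigma\,d\sigma'-\sigma'\,d\sigma$ generate $\bar\Omega\otimes P^2$ generically. Letting $\eta\to0$ gives $\mu_{\min}(\bar\Omega)\geq0$. On the other hand $\det\bar\Omega=K_h-J'$, where $J'$ is effective and its support is the divisorial part of the non-smooth locus of $h$. Hence $\deg J'=0$, and $\bar\Omega$ is semistable of slope zero.

Lemma \ref{bc} (4) now gives $\mu_{\max}(\V(iP))\leq0$ for all $i\geq1$. So the piece $W=\F^0\V(P)$ of the slope filtration is semistable of slope zero, and it contains $V$. Apply Proposition \ref{hilb}, and let $N$ be the sum of the divisors outside $Y^0$.

If $\dim Z>0$, then a multiple of $f^*N$ is a pencil of degree zero. If $Z$ is a point, then $\mathbb P(W)$ becomes trivial on a finite cover of $Y^0$, and $W$ has rank $\rho\geq2$. Iitaka dimension is invariant under finite covers, so the divisor $P-\frac1\rho f^*\det W+cf^*N$ on $X$ has Iitaka dimension $\geq1$ for large $c$. It has degree zero. Both cases give a contradiction.

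\subsection{Case (4)}
If $a_X$ is not generically finite, Lemma \ref{fol} reduces us to case (3). If $X$ is smooth and $a_X$ is generically finite, the same lemma gives $K_X\succeq0$. By case (2) we may assume $\kappa(D)=0$. Then $a_X$ is birational by \cite[Theorem 0.2]{HPZ19}. The divisor $B$ is exceptional for $a_X$, since otherwise $K_X+B$ would move. So $D$ is $\Q$-linearly equivalent to an effective exceptional divisor, and it is abundant. This proves Theorem \ref{main}.

\subsection{The corollaries}
Corollary \ref{four} follows from Proposition \ref{H3}. Corollary \ref{equiv} follows from Lemma \ref{curves} (1) in one direction, and from case (1) and induction on the dimension in the other.

For Corollary \ref{kaw}, we may assume $0<\dim a_X(X)<4$ by \cite{HPZ19}. By case (4), $\vol(mK_X+A)$ is bounded, so Sec. \ref{d0} applies. There $K_{X^s}\succeq K_h+f^*K_Y$ is pseudo-effective. By Lemma \ref{fol}, so is $K_{X^1}\sim pK_X-(p-1)\det\mathcal N_0$. Then \eqref{nopencil} gives $h^0(\det\mathcal N_0)=1$.

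The invariant 1-forms inject into $H^0(X,\mathcal N_0)$ by Igusa's theorem. A generically globally generated sheaf with more sections than its rank has $h^0(\det)\geq2$ (for both facts see \cite[Sec. 4]{Zh19}). Hence $\mathrm{rank}\,\mathcal N_0=\dim A_X$, that is, $a_X$ is separable and surjective. By Sec. \ref{d0}, the base of its Stein factorization is birational to an abelian variety. The universal property of $A_X$ shows that this base is $A_X$. \qed

\end{document}
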